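# The Distribution of the Collective Lamb Shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $N$ two-level systems couple to one cavity mode, the states with $k$ excitations are split by collective Lamb shifts. Rigorous results on the degeneracy-weighted statistics of these shifts have so far concerned their moments. We determine the whole distribution. For every $N$ and $k$ we compare it with an explicit mixture of Gaussians, with an error of optimal order that is $O(N^{-1/2})$ from half filling upward. We classify the large-$N$ limits, which are discrete Laplace, Laplace, a critical law of width $N^{3/4}$, and Gaussian. The same limits hold for unequal couplings, provided that no spin dominates. For equal couplings, we also show that the resolved lines of the spectrum dissolve when $N/2-k$ is of order $N^{2/3}$ and return when $k-N/2$ is of order $N^{3/4}$, and we compute both crossovers.

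## I. Introduction

Coupling to a quantized field lifts degeneracies of matter, as was first seen in hydrogen [1]. The simplest cavity analogue is a single spin on resonance with one mode, whose two states with $k$ excitations move by $\pm g_0\sqrt k$ [2]. For $N$ spins the corresponding model is that of Tavis and Cummings (TC) [3],

$$\hat{\mathcal H}_{TC}=\omega_0(\hat a^\dagger\hat a+\hat J_z)+g_0\hat H,\qquad \hat H=\hat a\hat J_++\hat a^\dagger\hat J_- . \tag{1}$$

Up to $2^N$ states now share an excitation number. The eigenvalues of $\hat H$ on these states are the collective Lamb shifts, in units of $g_0$.

Much is known within one subspace of total angular momentum $j$, including perturbative eigenvalues [4] and semiclassical densities of states [5, 6]. Stasiuk, Gunderman, El Mandouh, Borneman and Cory [7] stressed that no single subspace represents the ensemble, and averaged over all $j$ with their degeneracies. They showed that the odd moments vanish and that the variance is $O(Nk)$ for $k\ge N$. They conjectured that the variance result extends down to a threshold between $N/2$ and $N$, and left moderate excitation numbers open.

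Second moments were later used in thermal expansions [8]. Peltola et al. [9] analyzed the multiplicities at arbitrary $k$ and computed spectra numerically up to half filling. Mattiotti et al. [10] described equally spaced bands at low excitation density and found numerically that this picture fails at half filling. To our knowledge, no earlier work proves limit laws through half filling or bounds the error of an approximation to the full distribution.

In this paper we do both. Our main result, equation (9), says that a Lamb shift is distributed like a centered Gaussian of variance $N(n+\frac12)$, where $n$ is the photon number of a random bare state. It holds with one constant for all $N$ and $k$.

Section II fixes notation, and section III recalls the subspace decomposition. Section IV states the results, which are discussed in sections V and VI. Proofs are in the appendix.

## II. Definitions

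We use $\hat J_\pm=\sum_i\hat\sigma_\pm^{(i)}$ and $\hat J_z=\frac12\sum_i\hat\sigma_z^{(i)}$. The $k$-excitation manifold is spanned by the bare states with $s$ excited spins and $n=k-s\ge0$ photons. Its dimension, and the fraction of its bare states with $n$ photons, are

$$D_k=\sum_{s\le k}\binom Ns,\qquad p_n=\frac1{D_k}\binom N{k-n}. \tag{2}$$

Binomial coefficients outside their usual range are zero. The small parameter of the problem is

$$\delta=\max_{n\ge0}p_n=\frac1{D_k}\binom N{\min\{k,\lfloor N/2\rfloor\}}. \tag{3}$$

We write $K=k-N/2$ for the distance from half filling, and $b=N-2k$ when $k\le N/2$.

Throughout, $\lambda$ is a uniformly chosen eigenvalue of $\hat H$ on the manifold, counted with multiplicity. This is the degeneracy-weighted distribution of [7]. The variable $n$ has law $p_n$, and $\langle\cdot\rangle$ denotes an average.

The variables $Z,Z_1,Z_2,Z_3$ are standard Gaussians, with distribution function $\Phi$, and $\xi,\xi_1,\xi_2$ are exponentials of mean one. All are independent. The arrow $\Rightarrow$ denotes convergence in distribution as $N\to\infty$. A quantity is $O_P(a)$ if its ratio to $a$ is bounded in probability.

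## III. Subspace Decomposition

### A. Coupling Matrices and Degeneracies

Since $j$ is conserved, $\hat H$ is a direct sum of coupling matrices $L(j,k)$, which we also call blocks [3, 7]. A block is present when $k'=K+j\ge0$. Its basis is $|k'-\alpha\rangle|j,-j+\alpha\rangle$ for $0\le\alpha\le r$, where $r=\min\{2j,k'\}$. It is tridiagonal with zero diagonal, and the entry joining $\alpha-1$ to $\alpha$ is

$$l_\alpha=\sqrt{\alpha(2j+1-\alpha)(k'+1-\alpha)}. \tag{4}$$

Its eigenvalues are simple and symmetric about zero. We label them in increasing order by $\ell=-r,-r+2,\dots,r$. A random eigenvalue $\lambda$ thus comes with random labels $j$, $r$ and $\ell$.

The block occurs $d_j=\binom N{N/2-j}-\binom N{N/2-j-1}$ times. Telescoping, with Pascal's rule for the second sum, gives

$$\sum_{i\ge0}d_{j+i}=\binom N{N/2-j},\qquad \sum_{i\ge0}d_{j+2i}=\binom{N-1}{N/2-j}. \tag{5}$$

By the first identity there are $\delta D_k$ blocks, so $1/\delta$ is the mean block dimension. For $k\le N/2$ we have $r=j-b/2$, and the second identity gives

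$$\Pr(\ell=l)=\frac1{D_k}\binom{N-1}{k-|l|},\qquad l\in\mathbb Z. \tag{6}$$

### B. Example for Small $N$

For $N=3$ and $k=2$, the block with $j=3/2$ has eigenvalues $0,\pm\sqrt{10}$, and each of the two blocks with $j=1/2$ has eigenvalues $\pm1$. Thus $\delta=3/7$. The labels $0$, $1$ and $2$ occur once, twice and once, as in (6). The variance is $24/7$, in agreement with (7) below.

## IV. Distribution of the Shifts of the Full Hamiltonian

### A. Variance at Every Excitation Number

The variance is elementary when computed in the product basis. For all $N$ and $k$,

$$\langle\lambda^2\rangle=(N-1)\langle n\rangle+k=N\Big(K+\frac12\Big)+\frac1{D_k}\binom N2\binom{N-1}k. \tag{7}$$

Hence $\langle\lambda^2\rangle\le Nk$ always, and $\langle\lambda^2\rangle=NK+O(N^{3/2})$ for $k\ge N/2$. This proves the conjecture of [7], and identifies the slope fitted there as exactly $N$.

### B. A Uniform Law with Optimal Error

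Let $G$ be the distribution function of $\sqrt{N(n+\frac12)}\,Z$, with $n$ independent of $Z$:

$$G(x)=\sum_{n\ge0}p_n\,\Phi\!\left(\frac x{\sqrt{N(n+1/2)}}\right). \tag{8}$$

**Main result.** *For every $N\ge1$ and $k\ge0$,*

$$\sup_x\big|\Pr(\lambda\le x)-G(x)\big|\le15\,\delta, \tag{9}$$

*and, with absolute implied constants,*

$$\delta=\Theta\big(N^{-1/2}+\max\{0,\,1-2k/N\}\big). \tag{10}$$

*If $N$ is even or $k\le N/2$, then every continuous distribution function $\tilde G$ satisfies*

$$\sup_x\big|\Pr(\lambda\le x)-\tilde G(x)\big|\ge\delta/4. \tag{11}$$

For even $N$, therefore, no continuous law improves on (8) by more than a constant factor at any excitation number.

The proof replaces the spectrum of each block by a mixture of arcsine laws, the classical approximation for slowly varying tridiagonal matrices [11] (see [12] for discrete Weyl asymptotics). The difficulty is to control the error uniformly. Near half filling, $2j$ and $k'$ are comparable, so neither the weak-field nor the strong-field expansion applies. We use convexity to show that the arcsine approximation miscounts at most 11 eigenvalues in any block at any energy.

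### C. Limit Shapes

Let $N\to\infty$ with $k=k(N)$. Every such sequence has a subsequence in one of four regimes.

*Below half filling.* If $k/N\to\rho<\frac12$, the limit is a discrete Laplace law:

$$\frac\lambda{\sqrt b}\Rightarrow\ell_\infty,\qquad\Pr(\ell_\infty=l)=(1-2\rho)\Big(\frac\rho{1-\rho}\Big)^{|l|},\quad l\in\mathbb Z. \tag{12a}$$

*Approaching half filling.* If $b/\sqrt N\to\infty$ and $b/N\to0$, then

$$\frac{2\sqrt b}N\,\lambda\Rightarrow\text{the law with density }\tfrac12e^{-|x|}. \tag{12b}$$

*Critical window.* If $K/\sqrt N\to c\in\mathbb R$, then

$$\frac\lambda{N^{3/4}}\Rightarrow\sqrt{Y}\,Z, \tag{12c}$$

where $Y$ is independent of $Z$ and has density proportional to $e^{-2(y-c)^2}$ on $y>0$.

*Above half filling.* If $K/\sqrt N\to\infty$, then

$$\frac\lambda{\sqrt{NK}}\Rightarrow Z. \tag{12d}$$

### D. Loss and Return of Resolved Lines

A continuous limit shape can be the envelope of a comb of narrow lines. To detect the lines, we compare $\lambda$ with its label $\ell$ on the scale of one line spacing.

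If $b/N^{2/3}\to\beta\in(0,\infty]$, then

$$\frac\lambda{\sqrt b}-\ell\;\Rightarrow\;\frac{3}{16\beta^3}\,(\xi_1^2-\xi_2^2). \tag{13}$$

If $K/N^{3/4}\to\kappa\in(0,\infty]$, then $\ell\equiv N\pmod2$ with probability tending to one, and

$$\frac\lambda{\sqrt{K+1/2}}-\ell\;\Rightarrow\;\frac{Z_1(2Z_1^2-3Z_2^2-3Z_3^2)}{64\kappa^2}. \tag{14}$$

When $\beta$ or $\kappa$ is infinite the right side is zero. All but a vanishing fraction of the levels then lie in lines much narrower than their spacing.

The contrast of the comb is measured by the normalized trace of the evolution operator at the revival time. Since $\ell$ is an integer, (13) gives

$$\big\langle e^{2\pi i\lambda/\sqrt b}\big\rangle\to\left|\int_0^\infty e^{-y+3\pi iy^2/(8\beta^3)}\,dy\right|^2. \tag{15}$$

This limit tends to one as $\beta\to\infty$. It tends to zero as $\beta\to0$, by the Riemann–Lebesgue lemma. By (14), the limit of $(-1)^N\langle e^{i\pi\lambda/\sqrt{K+1/2}}\rangle$ behaves in the same way as a function of $\kappa$. In this sense $N^{2/3}$ and $N^{3/4}$ are the exact crossover scales.

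### E. Unequal Couplings

Now give spin $i$ the real coupling $g_0g_i$, normalized by $\sum_ig_i^2=N$, so that

$$\hat H(g)=\sum_ig_i\hat h_i,\qquad \hat h_i=\hat a\hat\sigma_+^{(i)}+\hat a^\dagger\hat\sigma_-^{(i)}.$$

Total angular momentum is no longer conserved. Nevertheless, a uniformly chosen eigenvalue $\lambda_g$ on the $k$-excitation manifold satisfies, for all $N$, $k$ and real $t$,

$$\big|\langle e^{it\lambda_g}\rangle-\langle e^{it\lambda}\rangle\big|\le\frac{t^4}6\,\big\langle(n+1)^2\big\rangle\sum_i(g_i^2-1)^2. \tag{16}$$

Consequently (7) holds for all couplings, and *all four limits (12) hold for $\lambda_g$ whenever $\max_ig_i^2/N\to0$.*

## V. Discussion

The width of the distribution is governed by the photon number. Well below half filling, almost all excitations of a typical state sit in the spins, and the width stays of order $g_0\sqrt N$. Well above half filling, the spins hold about $N/2$ excitations, and the width is $g_0\sqrt{N(k-N/2)}$. This accounts for the knee in the variance plotted in [7], and shows that the knee extends over a range of order $\sqrt N$ in $k$.

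The line structure changes on different scales from the envelope. The bands known at low density [10] survive at every fixed filling below one half, with spacing $g_0\sqrt{N-2k}$. They dissolve well before the critical window is reached, and return only well after the envelope has become Gaussian.

Our results concern the density of states of the resonant model (1). A measured spectrum also involves populations and transition matrix elements. We have not optimized the constant in (9), and we claim the rate (9) and the crossovers (13) and (14) only for equal couplings.

## VI. Conclusion

We have replaced an order-of-magnitude bound on the variance for $k\ge N$ by a description of the entire Lamb shift distribution at every $k$. Its error has optimal order, and its limit shapes do not depend on permutation symmetry. It remains open whether a rate comparable to (9) holds for unequal couplings, and whether a local limit theorem holds between the two crossovers.

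## Appendix

**Proof of equation (7).** In a product state with $s$ excited spins and $n=k-s$ photons, the diagonal element of $\hat H^2$ is
$$n(N-s)+(n+1)s=(N-1)n+k.$$
Summing $(\frac N2-s)\binom Ns=\frac N2\big[\binom{N-1}s-\binom{N-1}{s-1}\big]$ over $s\le k$ gives $\langle n\rangle=K+\frac N2\binom{N-1}k/D_k$, and (7) follows. The two stated consequences follow from $n\le k$, and from $\binom{N-1}k/D_k\le\delta$ together with (10). ∎

The main result needs two lemmas. The first combines Sturm oscillation theory [13] with Prüfer phases and summation by parts, a technique familiar from [14]. Let $T$ be the matrix with ones next to the diagonal and zeros elsewhere.

**Lemma 1.** *Let $V=\operatorname{diag}(V_0,\dots,V_r)$, where $V_\alpha\ge0$ is a convex sequence, and put $\theta_\alpha=\arccos\min\{V_\alpha/2,1\}$. The number of positive eigenvalues of $T-V$ differs from $\pi^{-1}\sum_\alpha\theta_\alpha$ by at most 11.*

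*Proof.* Cutting a bond of $T$ is a perturbation with one positive and one negative eigenvalue, so it changes the count by at most one. Cut at a minimum of $V$ and reverse the second half. On each half, $V$ is now convex and nonincreasing.

In each half, relabel the sites with $V_\alpha<2$ as $0,\dots,E$. There $\theta_\alpha$ is nondecreasing and lies in $(0,\pi/2]$. Let $A\ge1$ be the least index with $A\sin\theta_A\ge1$, or $A=E+1$ if there is none. Cut the half into the three pieces below, ignoring any that are empty. We have made at most five cuts in all.

*Sites with $V_\alpha\ge2$.* Here $T-V\le0$ and $\theta_\alpha=0$, so there is no error.

*Sites $0,\dots,A-1$.* We have $\theta_{A-1}\le\pi/A$. This is clear for $A=1$, and for $A\ge2$ it follows from $\theta_{A-1}\le\frac\pi2\sin\theta_{A-1}<\frac\pi{2(A-1)}$. Hence $\pi^{-1}\sum\theta_\alpha\le1$. Also $V\ge2\cos(\pi/A)$, while $T$ has eigenvalues $2\cos\frac{\pi i}{A+1}$ for $1\le i\le A$. The count is therefore at most one, and so is the error.

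*Sites $A,\dots,E$.* Set $u_{A-1}=0$, $u_A=1$ and $u_{\alpha+1}=2\cos\theta_\alpha\,u_\alpha-u_{\alpha-1}$. Then $u_A,\dots,u_{E+1}$ are the leading principal minors of $V-T$. By Sturm's rule, the count is the number of sign changes in this sequence, zeros omitted. Write

$$(u_{\alpha-1},u_\alpha,u_{\alpha+1})=c_\alpha\big(\sin(\phi_\alpha-\theta_\alpha),\,\sin\phi_\alpha,\,\sin(\phi_\alpha+\theta_\alpha)\big),$$

with $c_\alpha>0$ and $\phi_A=\theta_A$.

To fix the branch of $\phi_{\alpha+1}$, let $\theta$ run from $\theta_\alpha$ to $\theta_{\alpha+1}$. Represent the fixed pair $(u_\alpha,u_{\alpha+1})$ as a positive multiple of $(\sin(\psi-\frac\theta2),\sin(\psi+\frac\theta2))$, with $\psi$ continuous and starting at $\phi_\alpha+\theta_\alpha/2$. Let $e_\alpha$ be the change in $\psi$, and take the final value of $\psi+\theta/2$ as

$$\phi_{\alpha+1}=\phi_\alpha+\tfrac12(\theta_\alpha+\theta_{\alpha+1})+e_\alpha. \tag{A1}$$

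During this deformation $\sin(\psi+\theta/2)$ keeps the sign of $u_{\alpha+1}$, or stays zero. Multiples of $\pi$ are thus passed only in the upward steps $\phi_\alpha\to\phi_\alpha+\theta_\alpha$, and each passage gives one sign change. The count is therefore the number of positive multiples of $\pi$ strictly below

$$\phi_E+\theta_E=\sum_{\alpha=A}^E\theta_\alpha+\frac{\theta_A+\theta_E}2+\sum_{\alpha=A}^{E-1}e_\alpha. \tag{A2}$$

It remains to bound the last sum. Put $v=\log\tan(\theta/2)$. The sequence $v_\alpha=-\operatorname{artanh}(V_\alpha/2)$ is nondecreasing and concave, so $\Delta_\alpha=v_{\alpha+1}-v_\alpha$ is nonnegative and nonincreasing. Convexity gives $2-V_\alpha\ge V_0-V_\alpha\ge\alpha(V_\alpha-V_{\alpha+1})$. By the mean value theorem,

$$\Delta_\alpha\le\frac{V_\alpha-V_{\alpha+1}}{2-V_\alpha}\le\frac1\alpha,\qquad\text{so}\qquad\sum_{\alpha\ge A}\Delta_\alpha^2\le\frac2A .$$

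The sum and difference of $u_{\alpha+1}$ and $u_\alpha$ are proportional to $\sin\psi\cos\frac\theta2$ and $\cos\psi\sin\frac\theta2$. Their ratio is fixed, so $d\psi/dv=\frac12\sin2\psi$. Also $d\theta/dv=\sin\theta$. Therefore

$$|e_\alpha|\le\frac{\Delta_\alpha}2,\qquad\Big|e_\alpha-\frac{\Delta_\alpha}2\sin(2\phi_\alpha+\theta_\alpha)\Big|\le\frac{\Delta_\alpha^2}8,\qquad\theta_{\alpha+1}-\theta_\alpha\le\Delta_\alpha .$$

Now $2\sin\theta_\alpha\sin(2\phi_\alpha+\theta_\alpha)=\cos2\phi_\alpha-\cos(2\phi_\alpha+2\theta_\alpha)$. By (A1), the last cosine is within $2\Delta_\alpha$ of $\cos2\phi_{\alpha+1}$. With $\eta_\alpha=\Delta_\alpha/(4\sin\theta_\alpha)$, we obtain

$$\big|e_\alpha-\eta_\alpha(\cos2\phi_\alpha-\cos2\phi_{\alpha+1})\big|\le\frac{\Delta_\alpha^2}{2\sin\theta_A}+\frac{\Delta_\alpha^2}8 .$$

Since $A\sin\theta_A\ge1$, the right sides sum to at most $5/4$. The $\eta_\alpha$ are nonincreasing with $\eta_A\le1/4$, so Abel summation bounds the sum of the cosine terms by $1/2$. Thus $|\sum e_\alpha|\le7/4$. By (A2), the error on this piece is at most $1+\frac7{4\pi}<2$.

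The total error is at most $5+2(1+2)=11$. ∎

The second lemma shows that, at fixed $\hat J_z$, the length of the transverse spin is nearly Rayleigh distributed.

**Lemma 2.** *Fix $0\le s\le N$ and, within this lemma, put $b=|N-2s|$. Choose uniformly one of the $\binom Ns$ states $|j,s-N/2\rangle$, degenerate copies included. Let*

$$\nu=j-\frac b2,\qquad X=\frac{2j+1}{N+1},\qquad x_i=\frac{b+2i-1}{N+1},\qquad y_t=t(b+t).$$

*Then $\langle(2j+1)^2\rangle=b^2+2N+1$, and for integers $t\ge0$,*

$$Q_t:=\Pr(\nu\ge t)=\prod_{i=1}^t\frac{1-x_i}{1+x_i}\le e^{-2y_t/(N+1)}. \tag{A3}$$

*If $R\ge0$ satisfies $y_\nu\le R^2/4\le y_{\nu+1}$, then*

$$\sup_{u\ge0}\big|\Pr(R>u)-e^{-u^2/(2N+2)}\big|\le3\langle X\rangle. \tag{A4}$$

*Proof.* In each product state with $s$ excited spins, $\hat{\mathbf J}^2$ has expectation $b^2/4+N/2$. This gives the second moment. By (5), $Q_t=\binom N{(N-b)/2-t}/\binom N{(N-b)/2}$, which equals the stated product.

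Put $q_i=(1-x_i)/(1+x_i)$. If $x_i>1$, then $Q_{i-1}=0$. If $x_i\le1$, then
$$0\le e^{-2x_i}-q_i\le x_i(1-q_i),$$
by $\operatorname{artanh}x\ge x$ and $e^{-2x}\le1-2x+2x^2$. Note that $\sum_{i\le t}x_i=y_t/(N+1)$ and $X=x_{\nu+1}$. Replacing the factors one at a time gives

$$0\le e^{-2y_t/(N+1)}-Q_t\le\sum_{i\le t}Q_{i-1}(1-q_i)x_i\le\langle X\rangle .$$

By Markov's inequality, we also have $Q_t-Q_{t+1}\le2x_{t+1}Q_t\le2\langle X\rangle$.

If $y_t\le u^2/4<y_{t+1}$, both terms in (A4) lie in $[Q_{t+1},\,Q_t+\langle X\rangle]$. This interval has length at most $3\langle X\rangle$. ∎

**Proof of equation (10).** For a uniformly chosen block, $j$ is distributed as in Lemma 2 with $s=\min\{k,\lfloor N/2\rfloor\}$. If $k\le N/2$, then $r=\nu$ and $(r+1)(2j+1)\le(2j+1)^2-b^2$. If $k>N/2$, then $(r+1)(2j+1)\le(2j+1)^2$ and $|N-2s|\le1$. In both cases, summing over the blocks present,

$$\frac1{\delta D_k}\sum_jd_j(r+1)(2j+1)\le2(N+1). \tag{A5}$$

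Since $2j+1\ge r+1$ and the mean block dimension is $1/\delta$, the Cauchy–Schwarz inequality gives $\delta\ge(2N+2)^{-1/2}$. Since $2j+1\ge N-2k+1$, we also get $\delta\ge(N-2k+1)/(2N+2)$.

For the upper bound, let $k\le N/2$. Then $p_n=\delta Q_n$, so $1/\delta=\sum_tQ_t$. For $t\le t_0=(N+1)/(4b+2\sqrt{N+1})$ we have $y_t\le(N+1)/4$, and hence $Q_t\ge1-2y_t/(N+1)\ge\frac12$. Thus $\delta\le2/t_0$. Finally, $\delta$ is nonincreasing in $k$ for $k\ge\lfloor N/2\rfloor$. ∎

**Proof of equation (9).** Define

$$\gamma(y)=\sqrt2\,\frac{\Gamma(y/2+1)}{\Gamma(y/2+1/2)},\qquad y\ge0.$$

Then $\gamma(y)\gamma(y+1)=y+1$. The digamma function is increasing and concave, so $\gamma$ is increasing and log-concave. In particular, $y\le\gamma(y)^2\le y+1$ for integers $y\ge0$.

Let $w_\alpha=\gamma(\alpha)\gamma(2j-\alpha)\gamma(k'-\alpha)$ and $W=\operatorname{diag}(w_\alpha)$. By (4), $w_{\alpha-1}w_\alpha=l_\alpha^2$, so

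$$L(j,k)-x=W^{1/2}\,(T-xW^{-1})\,W^{1/2}.$$

Fix $x\ge0$. By Sylvester's law of inertia, the number of eigenvalues of $L(j,k)$ above $x$ equals the number of positive eigenvalues of $T-xW^{-1}$. The sequence $x/w_\alpha$ is convex because $w_\alpha$ is log-concave. Lemma 1 therefore applies, with $\theta_\alpha/\pi=\Pr(2w_\alpha\cos U>x)$ for $U$ uniform on $[0,\pi]$.

Summing over the $\delta D_k$ blocks and dividing by $D_k$ gives

$$\big|\Pr(\lambda>x)-\Pr\big(\gamma(n)R\cos U>x\big)\big|\le11\delta .$$

Here $|n\rangle|j,m\rangle$ is a uniformly chosen basis state, independent of $U$, and $R=2\gamma(j+m)\gamma(j-m)$.

Given $n$, the spin state is distributed as in Lemma 2 with $s=k-n$. The numbers $j\pm m$ are $\nu$ and $\nu+|N-2s|$, so $R$ satisfies the hypothesis of (A4). Replace $R$ by an independent variable with tail $e^{-u^2/(2N+2)}$. Only the event $\cos U>0$ contributes, so the probability changes by at most $\frac32\langle X\rangle$, now averaged over the whole manifold. By (A5) this is at most $3\delta$. After the replacement, $R\cos U$ is a centered Gaussian of variance $N+1$.

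Next replace $\gamma(n)^2$ by $n+\frac12$. Both lie in $[n,n+1]$, and $y\mapsto\Phi(x/\sqrt{(N+1)y})$ is monotone with values in $[\frac12,1]$. Since $p_n\le\delta$, the total change is at most $\delta/2$.

Finally replace $N+1$ by $N$. Since $z\Phi'(z)<\frac14$, this costs at most $1/(8N)$. That is at most $\delta/4$, because $\delta\ge1/(N+1)$.

The errors add up to less than $15\delta$. Both laws are symmetric and $G$ is continuous, so the bound extends to $x<0$. ∎

**Proof of equation (11).** If $k\le N/2$ or $N$ is even, then $r$ is odd exactly for $j=|K|+1,|K|+3,\dots$. By (5), the number of such blocks is

$$\binom{N-1}{N/2-|K|-1}\le\frac12\binom N{N/2-|K|}\le\frac{\delta D_k}2 .$$

Every other block has odd dimension, and so has a zero eigenvalue. The distribution function of $\lambda$ thus jumps by at least $\delta/2$ at zero. Any continuous function is at uniform distance at least half this jump from it. ∎

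**Proof of equations (12b)–(12d).** In these regimes $\delta\to0$, so by (9) we may replace $\lambda$ by $\sqrt{N(n+1/2)}\,Z$.

For (12b), use Lemma 2 with $s=k$. When $t=O(N/b)$, we have $t/b\to0$ and $x_t\to0$. Thus (A3) gives, uniformly in this range,

$$Q_t=e^{-2bt/N+o(1)}. \tag{A6}$$

The bound $Q_t\le e^{-2bt/(N+1)}$ controls the tail. From $p_n=\delta Q_n$ we obtain $\delta\sim2b/N$ and $2bn/N\Rightarrow\xi$. The limit in (12b) is therefore $\sqrt{2\xi}\,Z$. Its characteristic function is $1/(1+t^2)$, which is that of the stated density.

For the other two cases, $n=k-s$, where $s$ is binomial$(N,\frac12)$ conditioned on $s\le k$. The central limit theorem gives $n/\sqrt N\Rightarrow Y$ in (12c), and $n/K\to1$ in probability in (12d). ∎

The crossovers require individual eigenvalues. Expansions of the following kind are known [4], and the method is that of Schrieffer and Wolff [15]. We give a proof because we need a remainder that is uniform in the block dimension.

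**Lemma 3.** *Let $M=\max\{2j,k'\}-(r-1)/2$. With an absolute implied constant, the eigenvalue of $L(j,k)$ with label $\ell$ satisfies*

$$\frac{\lambda}{\sqrt M}=\ell+\frac{\ell\,[5\ell^2-3r(r+2)+4]}{64M^2}+O\!\left(\frac{(r+1)^4}{M^3}\right). \tag{A7}$$

*Proof.* Let $S_x,S_y,S_z$ be the spin-$r/2$ matrices, with $S_z=\operatorname{diag}(\alpha-r/2)$. Put $C=r(r+2)/4$ and $\varepsilon=(r+1)^4/M^3$, and note that $M\ge(r+1)/2$.

By (4), $l_\alpha^2=\alpha(r+1-\alpha)(M-z_\alpha)$, where $z_\alpha=\alpha-(r+1)/2$ and $|z_\alpha|<M$. Expanding the square root gives, in operator norm,

$$\frac{L(j,k)}{\sqrt M}=2S_x+\frac{H_1}M+\frac{H_2}{M^2}+O(\varepsilon),$$

$$H_1=-\tfrac12\{S_x,S_z\},\qquad H_2=-\tfrac14S_zS_xS_z-\tfrac1{16}S_x .$$

A fixed polynomial of degree $d$ in the spin matrices has norm $O((r+1)^d)$. The commutator of polynomials of degrees $d$ and $d'$ has degree at most $d+d'-1$.

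The anti-Hermitian matrix $\Omega=\frac i4\{S_x,S_y\}$ satisfies $[\Omega,2S_x]=-H_1$. Conjugating by $e^{\Omega/M}$ therefore gives

$$2S_x+\frac P{M^2}+O(\varepsilon),\qquad P=H_2+\tfrac12[\Omega,H_1].$$

Indeed, the integral Taylor remainders are $M^{-3}$ times averages of unitary conjugates of fixed polynomials of degree at most four.

Write $P=\sum_{|a|\le3}P_a$, where $[S_x,P_a]=aP_a$ and each $P_a$ has degree at most three. The matrix $\Omega'=\sum_{a\ne0}P_a/(2a)$ is anti-Hermitian, and $[\Omega',2S_x]=P_0-P$. Conjugating by $e^{\Omega'/M^2}$ gives $2S_x+P_0/M^2$, with a further error $O((r+1)^5/M^4)=O(\varepsilon)$.

This matrix is diagonal in the eigenbasis $|\mu\rangle$ of $S_x$. Using $|\langle\mu\pm1|S_z|\mu\rangle|^2=\frac14[C-\mu(\mu\pm1)]$, we find

$$\langle\mu|H_2|\mu\rangle=-\frac\mu8\Big(C-\mu^2-\frac12\Big),$$

$$\frac12\langle\mu|[\Omega,H_1]|\mu\rangle=\sum_{\mu'=\mu\pm1}\frac{|\langle\mu'|H_1|\mu\rangle|^2}{2(\mu-\mu')}=-\frac\mu8\Big(2C-4\mu^2-\frac12\Big).$$

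Its eigenvalues are thus $2\mu+\mu(5\mu^2-3C+1)/(8M^2)$. They increase with $\mu$, because $C<M^2$. By Weyl's inequality, the ordered eigenvalues of two Hermitian matrices differ by at most the norm of their difference. Setting $\ell=2\mu$ gives (A7). ∎

**Proof of equations (13) and (12a).** Here $2j=b+2r$ and $M=b+(3r+1)/2$. The pair $n_\pm=(r\pm\ell)/2$ takes values in the nonnegative integers. By Lemma 2 with $s=k$, each pair with sum $r$ has probability

$$\frac{d_j}{D_k}=\delta\,Q_r\,\frac{2x_{r+1}}{1+x_{r+1}}. \tag{A8}$$

For large $N$ we have $b^2\ge N$, so $\delta=O(b/N)$. With $u=br/N$, (A3) and (A8) show that a given value of $r$ has probability $O\big((b/N)(1+u)^2e^{-u}\big)$. Hence $r=O_P(N/b)$. Expanding $\sqrt{M/b}$ in (A7) gives

$$\frac\lambda{\sqrt b}-\ell=\frac{3\ell r}{4b}+O_P\Big(\frac N{b^2}+\frac{N^3}{b^5}\Big),\qquad \ell r=n_+^2-n_-^2,$$

and the error tends to zero in probability.

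If $\beta=\infty$, the main term is $O_P(N^2/b^3)$ and also tends to zero. If $\beta<\infty$, then (A6) and $\delta\sim2b/N$ show that (A8) is asymptotic to $(2b/N)^2e^{-2b(n_++n_-)/N}$, uniformly for $r=O(N/b)$. Thus $(2b/N)(n_+,n_-)\Rightarrow(\xi_1,\xi_2)$, which proves (13).

In (12a) we have $\beta=\infty$, so it suffices to find the limit of $\ell$. For $0\le l\le k$, (6) gives

$$\frac{\Pr(\ell=l+1)}{\Pr(\ell=l)}=\frac{k-l}{N-k+l}.$$

This ratio is at most $k/(N-k)$, and for fixed $l$ it tends to $\rho/(1-\rho)<1$. Symmetry, dominated convergence and normalization give (12a). ∎

**Proof of equation (14).** On the full spin space, $j(j+1)$ has mean $3N/4$. Since $K/\sqrt N\to\infty$, the subspaces with $j\le K$ contain all but $o(2^N)$ spin states. For these subspaces $r=2j\equiv N\pmod2$ and $M=K+\frac12$. As $D_k\le2^N$, the pair $(j,\ell/2)$ is within $o(1)$ in total variation of the labels $(j,m)$ of a uniformly chosen spin state.

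The central limit theorem gives $2m/\sqrt N\Rightarrow Z_1$. Given $m$, apply (A4) with $R^2=4y_\nu=4(j^2-m^2)$. The second moment in Lemma 2 shows that $\langle X\rangle=O(N^{-1/2})$, uniformly for $m=O(\sqrt N)$. So $4(j^2-m^2)/N\Rightarrow Z_2^2+Z_3^2$, independently of $Z_1$. Consequently

$$\Big(\frac\ell{\sqrt N},\ \frac{r(r+2)}N\Big)\Rightarrow\big(Z_1,\ Z_1^2+Z_2^2+Z_3^2\big).$$

The remainder in (A7) is $O_P(N^2/K^3)$, which tends to zero, and $N^{3/2}/M^2\to\kappa^{-2}$. Substitution gives (14). ∎

**Proof of equation (16).** We interpolate in the squared couplings, as Eaton did for sums of random signs [16]. Let $\tau$ be the normalized trace on the manifold, and let $f(g)=\tau(e^{it\hat H(g)})$ for arbitrary $g$.

The function $f$ is entire and symmetric. It is even in each $g_i$, because conjugation by $\hat\sigma_z^{(i)}$ changes the sign of $\hat h_i$ alone. Hence $f(g)=F(g_1^2,\dots,g_N^2)$, with $F$ entire and symmetric.

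By Duhamel's formula, a fourth partial derivative of $f$ at real $g$ is $t^4$ times an average of traces of four factors $\hat h_i$ separated by unitaries. Hölder's inequality, $|\tau(B_1B_2B_3B_4)|\le\prod_a\tau(|B_a|^4)^{1/4}$, bounds each trace by $\tau(\hat h_1^4)$. Since $\hat h_i^2=\hat a^\dagger\hat a+\hat\sigma_+^{(i)}\hat\sigma_-^{(i)}$, every fourth derivative is bounded by $B=t^4\langle(n+1)^2\rangle$.

Evenness gives

$$\partial_iF(g_1^2,\dots,g_N^2)=\frac12\int_0^1(\partial_i^2f)(g_1,\dots,zg_i,\dots,g_N)\,dz .$$

Applying this twice yields $|\partial_i^2F|\le B/12$ and $|\partial_i\partial_{i'}F|\le B/4$ for $i\ne i'$, on the nonnegative orthant. By symmetry, $\partial_{i'}F(u)$ equals $\partial_iF$ at the point with $u_i$ and $u_{i'}$ exchanged. Therefore

$$|\partial_iF(u)-\partial_{i'}F(u)|\le\tfrac13B\,|u_i-u_{i'}|.$$

Put $v_i=g_i^2-1$, so that $\sum_iv_i=0$. For $0\le z\le1$,

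$$\Big|\frac d{dz}F(\mathbf 1+zv)\Big|=\frac1{2N}\Big|\sum_{i,i'}(v_i-v_{i'})(\partial_iF-\partial_{i'}F)\Big|\le\frac{zB}3\sum_iv_i^2 .$$

Integrating over $z$ proves (16). The two characteristic functions agree through order $t^3$, so the variances are equal.

It remains to transfer the limits. Let $\sigma$ be the scale by which $\lambda$ is divided in the relevant case of (12). In (12a) and (12b), equations (10) and (A3) give $\langle(n+1)^2\rangle=O(N^2/b^2)$. In (12c) and (12d), the event $s\le k$ has binomial probability bounded below, so $\langle(n+1)^2\rangle=O(K^2+N)$. In every case, $N^2\langle(n+1)^2\rangle=O(\sigma^4)$.

Since $\sum_iv_i^2\le N\max_ig_i^2$, the right side of (16) at $t/\sigma$ is $O(t^4\max_ig_i^2/N)$, which tends to zero. Lévy's continuity theorem then gives (12) for $\lambda_g$. ∎
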